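# Non-iterative modal logics without small-model hypotheses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schröder and Pattinson derived PSPACE bounds for non-iterative modal logics, and NP bounds for their bounded-rank fragments, from a one-step polysize model property. We remove this hypothesis from the NP theorem: all bounded-rank fragments are in NP as soon as the rank-one fragment is. For the PSPACE theorem we replace it by a counting condition. If a finite signature has at most $n^{(1-\varepsilon)n}$ one-step behaviours on $n$ points, then models with linear branching exist automatically, and the logic is in PSPACE exactly when its rank-one fragment is. The exponent is optimal. We also prove the conjecture of Schröder and Pattinson that Elgesem's logic of agency is PSPACE-hard.

## 1. Known and new results

We use the framework of Schröder and Pattinson [1], recalled in Section 2. It covers all logics axiomatised without nested modalities [2, 3]. The *rank* of a formula is its modal nesting depth. We write Sat for the satisfiability problem and $\mathrm{Sat}_d$ for its restriction to rank at most $d$.

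### Previous results

The *one-step polysize model property* (OSPMP) requires satisfiable one-step problems to have solutions with polynomially many points and a polynomial-size representation. Assuming the OSPMP, the main theorem of [1] (Theorem 3.5 and Corollary 3.10) gives:

- shallow models with polynomial branching;
- Sat ∈ PSPACE, if one-step model checking is in PSPACE;
- $\mathrm{Sat}_d\in$ NP for all $d$, if one-step model checking is in P. This extends Halpern's result for **K** and **T** [4].

A second theorem [1, Theorem 5.4] treats *pointwise bounded* functors, whose elements over a set $X$ are maps from $X$ to a fixed set. It uses exponentially branching models, and assumes a pointwise size bound and a read-once model checker.

Other general criteria assume a tractable complete rule set [5], or an algorithm for *strict* one-step satisfiability [6, 7]. Such an algorithm receives an exponentially long constraint on successors, which does not count towards its input size. Kupke, Pattinson and Schröder [7] obtain strict bounds from ordinary ones under a small-model property that bounds only the number of points.

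### New results

**Theorem A.** For every structure, $\mathrm{Sat}_d\in$ NP for all $d$ if and only if $\mathrm{Sat}_1\in$ NP.

This strictly strengthens the NP theorem of [1]. It needs no small models, representation or model checker, and its only hypothesis is necessary.

For a finite signature, the *table* of a one-step behaviour on a set $X$ records the present point and which statements $L(A_1,\dots,A_r)$, with $A_i\subseteq X$, are true. Let $g(n)$ be the number of tables on an $n$-element set. The *growth exponent* is
$$\gamma=\limsup_{n\to\infty}\frac{\log g(n)}{n\log n}.$$

**Theorem B.** Suppose the signature is finite and $\gamma<1$.

1. Every satisfiable formula $\varphi$ has a tree-shaped model, loops allowed, of depth at most its rank and branching $O(|\varphi|)$.
2. Sat ∈ PSPACE if and only if $\mathrm{Sat}_1\in$ PSPACE.
3. If the structure is the neighbourhood semantics of finitely many non-iterative axioms, then Sat ∈ PSPACE and every $\mathrm{Sat}_d$ is in NP.

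For example, a functor that is pointwise bounded with respect to a finite set has $\gamma=0$. For such functors and finite signatures, Theorem B replaces the exponential branching of [1] by linear branching, and the read-once model checker by a necessary condition. Adding axioms cannot increase $\gamma$, so part 3 passes to all finite non-iterative extensions of a logic to which it applies.

**Theorem C.** There is a structure with four operators and $\gamma=1$ for which $\mathrm{Sat}_1\in$ PSPACE and Sat is EXPSPACE-complete.

Thus the threshold in Theorem B(2) is exact, with no complexity-theoretic assumption. Logics of faster growth, such as conditional logics, are not covered by Theorem B and still need a criterion such as the OSPMP.

**Theorem D.** Satisfiability is PSPACE-hard for Elgesem's logic of agency and for every logic between **EC** and **ECNT**.

With the upper bounds of [1, 8], Elgesem's logic and **EC** are PSPACE-complete. The first statement was conjectured in [1, Section 4]. The question for **EC** goes back to Vardi [8], and I know of no earlier proof.

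The main technical step is a structure theorem for minor-closed classes of functions (Theorem 4). It is an analogue of the structure theory for hereditary classes of growth below $n^{(1-o(1))n}$ [9, 10]. The proof differs because here points can be identified but not deleted.

## 2. Preliminaries

A signature $\Lambda$ is a set of operators of finite arity, encoded as strings. Formulas are built from propositional atoms, Boolean connectives and these operators.

A *structure* consists of a set functor $T$, a subfunctor $S\subseteq T\times\mathrm{Id}$ with $S1\ne\emptyset$, and relations $t\models L(A_1,\dots,A_r)$ between elements $t\in TX$ and subsets $A_i\subseteq X$. For every map $\pi:X\to X'$ we require
$$T\pi(t)\models L(B_1,\dots,B_r)\iff t\models L(\pi^{-1}B_1,\dots,\pi^{-1}B_r).\tag{1}$$

A *model* is a set $X$ with a valuation of the atoms and a transition map $\xi:X\to TX$ such that $(\xi(x),x)\in SX$ for all $x$. A state $x$ satisfies $L(\varphi_1,\dots,\varphi_r)$ if $\xi(x)\models L([\![\varphi_1]\!],\dots,[\![\varphi_r]\!])$.

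Any point $y$ can be given a *default* transition, by pushing an element of $S1$ along the map with value $y$. By (1), truth values are preserved when a model is included in a larger one, with its transitions pushed along the inclusion.

Fix a formula $\varphi$, and let $\Sigma_j$ be its set of subformulas of rank at most $j$. A *$j$-type* is a map $\Sigma_j\to\{0,1\}$ that respects the Boolean connectives. Let $U_j$ be the set of $j$-types realised in models. Every $0$-type is realised. For a $(j+1)$-type $u$, write $u^-$ for its restriction to $\Sigma_j$.

Let $U$ be a set of $j$-types. A *witness for $u$ over $U$* consists of a map $\lambda:X\to U$ and a pair $(t,x)\in SX$ such that $\lambda(x)=u^-$ and
$$u(L(\rho_1,\dots,\rho_r))=1\iff t\models L(\lambda_{\rho_1},\dots,\lambda_{\rho_r})$$
for all $L(\rho_1,\dots,\rho_r)\in\Sigma_{j+1}$. Here $\lambda_\rho=\{y:\lambda(y)(\rho)=1\}$. By pushing forward along $\lambda$, we may always take $X=U$ and $\lambda=\mathrm{id}$.

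The next lemma is the model construction of [1].

**Lemma 1.** A $(j+1)$-type $u$ belongs to $U_{j+1}$ if and only if it has a witness over $U_j$.

*Proof.* A model realising $u$ gives a witness by labelling each state with its $j$-type.

Conversely, take a witness. For each $y\in X\setminus\{x\}$ choose a model with a state $\iota(y)$ of type $\lambda(y)$. Form the disjoint union of these models and add a fresh state $\iota(x)$. Give it the atoms prescribed by $u$ and the transition $T\iota(t)$.

By induction on $\rho\in\Sigma_{j+1}$, this state satisfies $\rho$ exactly when $u(\rho)=1$. In the modal case, the induction hypothesis gives $\iota^{-1}[\![\rho_i]\!]=\lambda_{\rho_i}$, and (1) applies. ∎

A *description* of $U\subseteq\{0,1\}^k$ is a propositional formula $\theta(a,b)$ with $U=\{a:\exists b\,\theta(a,b)\}$. The next lemma uses Boolean unification as in [1], but allows the auxiliary variables $b$.

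**Lemma 2.** Given $\varphi$, $u$, and a description $\theta$ of a set $U$ of $j$-types containing $u^-$, one can compute in polynomial time a formula of rank at most one that is satisfiable exactly when $u$ has a witness over $U$.

*Proof.* For $\rho\in\Sigma_j$ put
$$\alpha_\rho=(\theta\wedge a_\rho)\vee(\neg\theta\wedge u(\rho)),$$
reading $u(\rho)$ as a truth constant. As $(a,b)$ ranges over all valuations, the tuple $(\alpha_\rho)_\rho$ ranges over exactly $U$. Take the conjunction of all formulas
$$\alpha_\rho\leftrightarrow u(\rho),\qquad L(\alpha_{\rho_1},\dots,\alpha_{\rho_r})\leftrightarrow u(L(\rho_1,\dots,\rho_r)),$$
where $\rho\in\Sigma_j$ and $L(\rho_1,\dots,\rho_r)\in\Sigma_{j+1}$.

A model of this conjunction gives a witness, by labelling states with the values of the $\alpha_\rho$. Conversely, given a witness, choose at each $y$ a valuation under which these values form $\lambda(y)$. Give $x$ the transition $t$ and all other points default transitions. Then $x$ satisfies the conjunction. ∎

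A structure has *polynomial carriers* if, whenever $u$ has a witness over $U$, it has one over a subset of $U$ of size polynomial in $|\varphi|$. *Linear carriers* are defined likewise. The OSPMP implies polynomial carriers. The following lemma is essentially known [1, 7].

**Lemma 3.** If $\mathrm{Sat}_1\in$ PSPACE, then Sat ∈ EXPSPACE. If the structure also has polynomial carriers, then Sat ∈ PSPACE.

*Proof.* For the first claim, compute $U_0,U_1,\dots$ in turn by Lemmas 1 and 2, describing each set in disjunctive normal form.

For the second, decide whether $u\in U_{j+1}$ by enumerating sets $U\ni u^-$ of $j$-types of polynomial size. Test $U\subseteq U_j$ recursively, and test for a witness over $U$ by Lemma 2. Each level uses polynomial space, and the recursion depth is at most $|\varphi|$. ∎

## 3. Proof of Theorem A

Assume $\mathrm{Sat}_1\in$ NP. We show by induction that, for each fixed $j$, the language
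$$R_j=\{(\varphi,u):u\in U_j(\varphi)\}$$
is in NP. This is clear for $j=0$.

Suppose $R_j\in$ NP. Apply the Cook–Levin construction to its verifier, fixing $\varphi$ and leaving the bits of the type free. This computes from $\varphi$, in polynomial time, a description $\theta$ of the whole set $U_j(\varphi)$.

By Lemmas 1 and 2, a $(j+1)$-type $u$ lies in $U_{j+1}$ exactly when $u^-\in U_j$ and the formula built from $\theta$ and $u$ is satisfiable. Both conditions are in NP, so $R_{j+1}\in$ NP.

Finally, a formula $\varphi$ of rank at most $d$ is satisfiable exactly when some $u\in U_d$ has $u(\varphi)=1$. The converse implication of the theorem is trivial. ∎

**Strictness.** Let $(M_e)$ be a standard enumeration of Turing machines in which each occurs infinitely often. Let $T$ be the constant functor whose elements are the languages $Z\subseteq\{0,1\}^*$ with this property: for every $e$, the set $Z\cap\{0,1\}^e$ differs from the set of words of length $e$ that $M_e$ accepts within $2^e$ steps. Take $S=T\times\mathrm{Id}$ and nullary operators $c_w$ meaning $w\in Z$.

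Satisfiability is in NP, because the constraint at length $e$ matters only if the formula mentions all $2^e$ operators of that length. No such $Z$ is in P. Hence no representation gives the OSPMP together with polynomial-time model checking. Remark 9 gives a conditional example in which even polynomial carriers fail.

## 4. Minor-closed classes of small growth

Fix finite sets $K$ and $C$ with $|K|\ge2$. Let $\mathcal F$ be a class of functions $f:K^X\to C$, where $X$ ranges over finite nonempty sets. Assume that $\mathcal F$ is closed under *minors*: for every $\pi:X\to X'$, it contains the function $f^\pi(w)=f(w\circ\pi)$. Assume also that, for some $\varepsilon>0$ and all large $n$, it has at most $n^{(1-\varepsilon)n}$ members with $X=\{1,\dots,n\}$.

An *automorphism* of $f$ is a permutation $\sigma$ of $X$ with $f(v\circ\sigma)=f(v)$ for all $v$. An *array* of $f$ is a matrix of distinct points of $X$ such that every permutation of its rows, fixing all other points, is an automorphism.

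For an array $A$ with $c$ columns and $w\in K^c$, let $n_{A,w}(v)$ be the number of rows on which $v$ spells $w$. Given $B,M\ge1$, write $a\approx b$ if $a=b$, or if $a,b\ge B$ and $a\equiv b\pmod M$.

**Theorem 4.** There are constants $\ell,N,B,M$ such that, for every $f\in\mathcal F$, the set $X$ can be partitioned into at most $N$ arrays with at most $\ell$ columns each, in such a way that $f(v)$ depends only on the $\approx$-classes of the counts $n_{A,w}(v)$.

We use the Erdős–Rado sunflower lemma and the following consequence of a theorem of Kempe, Pyber and Shalev [11, Theorem A]:

> If every nonidentity element of $G\le S_n$ moves at least $m$ points, then $|G|\le\max(n^{10n/m},2^{10n})$.

Put $\ell=\lceil20/\varepsilon\rceil$ and $H=|K|^\ell+2\ell+3$. An array is *tall* if it has at most $\ell$ columns and at least $H$ rows.

### 4.1 Elementary facts

**(A1)** A nonempty set of rows of an array forms an array. A matrix is an array if the swaps of one fixed row with each other row are automorphisms.

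**(A2)** Let $J$ be a nonempty proper set of columns of an array. If swapping the $J$-parts of some two rows is an automorphism, then the columns in $J$ form an array, by conjugation. The remaining columns then form an array too.

**(A3)** A matrix with at most $\ell$ columns and more than $|K|^\ell$ rows is an array if all its even row permutations are automorphisms. Indeed, every assignment agrees on some two rows, so it is fixed by an odd row permutation.

**(A4)** Suppose the supports of permutations $s,t$ intersect in $Q$, and both $sQ$ and $tQ$ are disjoint from $Q$. Then
$$sts^{-1}t^{-1}=\prod_{q\in Q}(q\ \ sq\ \ tq).$$
To see this, put $z=\prod_q(q\ \ sq)$. The permutations $s$ and $z$ agree on the support of $t$, so $sts^{-1}=ztz$. The commutator is therefore $z\cdot tzt^{-1}=\prod_q(q\ \ sq)(tq\ \ sq)$. This is a version of Bochert's classical commutator argument.

### 4.2 Large functions have tall arrays

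**Lemma 5.** For every $h\ge H$ there is $N(h)$ such that each $f\in\mathcal F$ with $|X|>N(h)$ has a tall array with at least $h$ rows.

*Proof.* Let $n=|X|$ and $G=\mathrm{Aut}(f)$. All permuted copies of $f$ lie in $\mathcal F$. So for large $n$,
$$|G|\ge n!/n^{(1-\varepsilon)n}\ge n^{\varepsilon n}e^{-n}.$$

Call an element of $G$ *small* if it moves at most $\ell$ points. Join two distinct points by an edge if a small element maps one to the other.

Suppose all degrees in this graph are less than $\Delta$, and colour it properly with $\Delta$ colours. The subgroup of $G$ preserving the colouring has index at most $\Delta^n$ and contains no small nonidentity element. Hence
$$|G|\le\Delta^n\max(n^{\varepsilon n/2},2^{10n}).$$
For fixed $\Delta$ and large $n$ this is a contradiction.

So, for large $n$, there are a point $x$ and as many small elements $\sigma_i$ as we wish with the points $\sigma_i(x)$ distinct and different from $x$. At most $\ell$ of these elements share a support. By the sunflower lemma we may assume that their supports are $Z\cup P_i$, where $Z,P_1,P_2,\dots$ are pairwise disjoint. Necessarily $x\in Z$.

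Discard the at most $\ell$ elements with $\sigma_i(x)\in Z$. By the pigeonhole principle, retain $2h$ elements for which both the set
$$Q=\{z\in Z:\sigma_i(z)\notin Z\}$$
and the restriction of $\sigma_i$ to $Z\setminus Q$ are independent of $i$. Note that $x\in Q$.

For $1\le i\le h$ put $s_i=\sigma_{2i}^{-1}\sigma_{2i-1}$. This permutation fixes $Z\setminus Q$ pointwise, maps $Q$ into $P_{2i-1}$, and has support inside $Q\cup P_{2i-1}\cup P_{2i}$. The supports of the $s_i$ therefore intersect pairwise in exactly $Q$.

Order $Q$, and consider the matrix with rows $Q,s_1Q,\dots,s_hQ$. By (A4), $G$ contains every 3-cycle of rows that involves the first row. These generate the alternating group, and (A3) finishes the proof. ∎

### 4.3 Cells and components

A tall array is *prime* if no nonempty proper set of its columns forms an array. By (A2), every tall array splits by columns into prime arrays, and any $H$ or more rows of a prime array form a prime array. A *cell* is a row of a prime array, viewed as a set.

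**Lemma 6.** Any two cells are equal or disjoint.

*Proof.* Let $R,R'$ be rows of prime arrays $A,A'$, and suppose $Q=R\cap R'\ne\emptyset$. Choose a row $R''$ of $A'$ disjoint from $R$. Choose distinct rows $R_1,R_2$ of $A$ disjoint from $R'\cup R''$. These choices are possible because $H\ge2\ell+2$.

Let $t$ swap $R'$ with $R''$, and let $s_i$ swap $R$ with $R_i$. By (A4), the row cycles $(Q,s_1Q,tQ)$ and $(Q,s_2Q,tQ)$ are automorphisms. They generate the alternating group on these four rows, which contains $(Q,s_1Q,s_2Q)$.

Conjugating by row permutations of $A$ gives all 3-cycles of rows on the columns of $A$ that meet $Q$. By (A3), these columns form an array. Since $A$ is prime, $Q=R$. By symmetry $Q=R'$. ∎

Two prime arrays with a common cell can be *glued*: order their columns so that they agree on that cell, and append to the first array the rows of the second that it lacks. By Lemma 6 and (A1), the result is a prime array.

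Call a prime array with a maximal set of cells a *component*, identifying components that have the same cells. By gluing, distinct components are disjoint, and the cells of each prime array lie in one component.

### 4.4 Folding

Let $A$ be a prime array of $f$ with exactly $3H$ rows. Let $\pi$ identify rows $2i-1$ and $2i$ entrywise, for $1\le i\le H$. We call $f'=f^\pi\in\mathcal F$ the *fold* of $f$ along $A$. Write $A'$ for the $H$ merged rows and $A''$ for the last $H$ rows. Points outside $A'$ are still regarded as points of $X$.

**(F1)** Fix any two rows of $A''$. Every $v\in K^X$ can be brought to the form $w\circ\pi$ by a permutation of the other $3H-2$ rows of $A$ that depends only on $v|_A$.

Indeed, we can greedily choose $H$ disjoint pairs of rows on which $v$ agrees, since at least $H>|K|^\ell$ rows remain at each choice.

**(F2)** The matrix $A'$ is an array of $f'$. So is every array of $f$ that avoids the first $2H$ rows of $A$. Both facts follow directly from the definition of $f'$.

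**(F3)** An automorphism $\sigma$ of $f'$ whose support avoids $A'$ and meets at most two rows of $A''$ is an automorphism of $f$.

Given $v$, use (F1) to choose a row permutation $\tau$ that fixes those rows and has $v\circ\tau=w\circ\pi$. The supports of $\sigma$ and $\tau$ are disjoint, so
$$f(v\circ\sigma)=f(v\circ\tau\circ\sigma)=f'(w\circ\sigma)=f'(w)=f(v).$$

Put $N=N(6H)$. Define the *cost* of a family of tall arrays as $H$ times its total number of columns, plus the number of points it does not cover. Let $\Phi(f)$ be the minimum cost.

The family of all components attains this minimum. Indeed, none of the following successive steps increases the cost: splitting arrays into primes, enlarging primes to components, deleting repetitions, and adding missing components.

**Lemma 7.** $\Phi(f)\le N$ for all $f\in\mathcal F$.

*Proof.* We use induction on $|X|$. If $|X|\le N$, take the empty family. Otherwise Lemma 5 provides a prime array $A$ with $3H$ rows. It suffices to show that the fold $f'$ satisfies $\Phi(f)\le\Phi(f')$.

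The array $A''$ is prime for $f'$. Otherwise (F3) and (A2) would split $A$. So the rows of $A''$ are cells of $f'$. Also $A'$ is tall, hence a union of cells of $f'$. Thus every cell of $f'$ is contained in $A'$ or disjoint from it, and meets at most one row of $A''$.

For a component $D$ of $f'$, let $D^\circ$ consist of its rows outside $A'$. By (F3), $D^\circ$ is empty or an array of $f$. Build a family for $f$ as follows.

- For the component $D$ containing $A''$, append the first $2H$ rows of $A$ to $D^\circ$, after matching columns on a common row. By (A1), this is a tall array of $f$.
- For every other component $D$, keep $D^\circ$ if it is tall, and discard it otherwise.

Discarding a $D^\circ$ with $c$ columns saves $Hc$ and uncovers fewer than $Hc$ points. Every other uncovered point was already uncovered for $f'$. So this family costs at most $\Phi(f')$. ∎

**Lemma 8.** Let $Y\subseteq X$ be a union of tall arrays of $f\in\mathcal F$. As $a$ ranges over $K^Y$, there are at most $|K|^N$ distinct functions $f(a,\cdot):K^{X\setminus Y}\to C$.

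*Proof.* We use induction on $|X|$; the case $|X|\le N$ is trivial. Otherwise take a prime array with $6H$ rows. Since $Y$ is a union of cells, each row is contained in $Y$ or disjoint from it. Let $A$ consist of $3H$ rows of the same kind, and fold along $A$.

We check that $\pi[Y]$ is a union of tall arrays of $f'$. Write $Y$ as a union of prime arrays $E$. If $E$ is disjoint from $A$, it remains an array by (F2). If $E$ meets $A$, then $A\subseteq Y$. In that case glue $E$ to $A$ and delete the first $2H$ rows of $A$. The result contains $A''$, so it is a tall array of $f'$. Any remaining points of $\pi[Y]$ are covered by $A'$.

Folding does not change the number of functions being counted. If $A\subseteq Y$, then by (F1) each $a$ can be replaced by an assignment that factors through $\pi$, without changing $f(a,\cdot)$. If $A\cap Y=\emptyset$, then by (F1) any two distinct functions $f(a,\cdot)$ already differ on an assignment that factors through $\pi$. Now apply the induction hypothesis. ∎

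### 4.5 Proof of Theorem 4

Partition $X$ into its components and the remaining single points. By Lemma 7 there are at most $N$ parts. Put $B=\max(H,|K|^N)$ and $M=B!$.

Let $A$ be a part with at least $B$ rows, and let $Y$ consist of $B$ of them. Fix row patterns $w\ne w'$. For $0\le i\le B$, let $a_i\in K^Y$ spell $w$ on the first $i$ rows and $w'$ on the others. By Lemma 8, we have $f(a_i,\cdot)=f(a_{i+d},\cdot)$ for some $i$ and some $1\le d\le B$.

Consequently, if $v$ spells each of $w$ and $w'$ on at least $B$ rows of $A$, we can change $d$ rows from $w'$ to $w$ without changing $f(v)$. To do so, permute the rows until $v|_Y=a_i$, and replace $a_i$ by $a_{i+d}$.

Now suppose all counts of $v$ and $v'$ are $\approx$-equivalent. If they differ on a part $A$, there are $w,w'$ with
$$n_{A,w}(v)<n_{A,w}(v'),\qquad n_{A,w'}(v)>n_{A,w'}(v').$$
All four numbers are at least $B$, and both differences are multiples of $M$. We may therefore apply the change above $M/d$ times. This preserves $f(v)$ and the $\approx$-classes, and brings the counts closer together.

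Eventually all counts agree. The two assignments then differ by row permutations, so $f(v)=f(v')$. ∎

## 5. Proof of Theorem B

Let $r\ge1$ bound the arities, and put $K=\{0,1\}^r$. An assignment $v\in K^X$ is an $r$-tuple $(v_1,\dots,v_r)$ of subsets of $X$. We identify the table of $(t,x)\in SX$ with the function
$$f:K^X\to K\times\{0,1\}^\Lambda$$
that returns $v(x)$ and the truth value of $t\models L(v_1,\dots,v_{\mathrm{ar}(L)})$ for each $L\in\Lambda$.

By (1), $f^\pi$ is the table of $S\pi(t,x)$. So the tables are closed under minors, and Theorem 4 applies when $\gamma<1$.

### Linear carriers

Take a witness $(\lambda,t,x)$ over $U$ on a finite set $X$, and let $f$ be the table of $(t,x)$. There are $m\le2|\varphi|$ maps $e_i:U\to K$ such that the witness conditions depend only on the values $f(e_i\circ\lambda)$. Use one map for each modal formula, reading off its arguments, and one for each $\rho\in\Sigma_j$, reading off $\rho$.

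We change $\lambda$ so that its image is small while these values stay the same. Treat each of the at most $N$ arrays from Theorem 4 separately.

Suppose the array has $c\le\ell$ columns. Each row has a *label* $z\in U^c$ given by $\lambda$. Associate with $z$ a vector in $\{0,1\}^D$, where $D=m|K|^c$, whose coordinate $(i,w)$ is $1$ exactly when $e_i\circ z=w$. The sum of these vectors over all rows lists the relevant counts.

For each coordinate, mark $B$ rows that contribute to it, or all such rows if there are fewer. At most $BD$ rows are marked. Unmarked rows contribute only to coordinates where the marked rows already contribute at least $B$.

We now use the exchange argument of Eisenbrand and Shmonin [12]. Suppose the unmarked rows carry $s$ distinct labels, with $2^s>(s+1)M^D$. Then two different sets of these labels have the same cardinality and the same vector sum modulo $M$. Removing their common part leaves disjoint nonempty sets $I,J$ with the same properties.

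Choose one unmarked row for each label in $I$, and relabel these rows with the labels in $J$. Counts change only by multiples of $M$, and only in coordinates that stay at least $B$. So all values $f(e_i\circ\lambda)$ are preserved. Repeat this until some label in $I$ disappears from the unmarked rows. This decreases $s$.

Eventually $2^s\le(s+1)M^D$, so $s=O(D)$. Doing this in every array gives a witness whose image is a subset of $U$ of size $O(|\varphi|)$. Hence the structure has linear carriers.

Part 1 follows by applying the construction of Lemma 1 recursively to these witnesses. Part 2 follows from Lemma 3.

### Finitely many axioms

In the neighbourhood semantics, an element $t\in TX$ specifies an arbitrary relation on $\mathcal P(X)$ for each operator. The pair $(t,x)$ lies in $SX$ if it satisfies every axiom under every valuation in $\mathcal P(X)$. This semantics is sound and complete [2, 3].

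We show that $\mathrm{Sat}_1\in$ NP. Guess a $1$-type $u$ with $u(\varphi)=1$, a set $X$ of $O(|\varphi|)$ many $0$-types containing $x=u^-$, and a partition of $X$ into at most $N$ matrices with at most $\ell$ columns. Also guess a function from the $\approx$-classes of the counts to $\{0,1\}^\Lambda$. This function has constant size.

These data define an element $t\in TX$, by padding unused arguments with $\emptyset$. The element $t$ can be evaluated in polynomial time. By linear carriers and Theorem 4, a satisfiable $\varphi$ has a witness of this form.

The only remaining issue is to verify $(t,x)\in SX$. The truth of an axiom at $(t,x)$ is invariant under permuting rows within the matrices, provided the row containing $x$ stays fixed. For an axiom with $q$ atoms, each row has at most $2^{q\ell}$ possible valuations. Up to these permutations, a valuation is therefore given by its values on the row of $x$ and a constant number of counts. All these polynomially many cases can be checked.

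So $\mathrm{Sat}_1\in$ NP, and part 3 follows from Theorem A and part 2. ∎

Growth alone cannot give decidability. Take finite multisets whose total size lies in a fixed undecidable set, with the operators "at least one" and "at least two". Then $g(n)\le n3^n$. Yet a rank-one formula can state that the total size is any given number.

## 6. Proof of Theorem C

We construct a logic in which each further modal layer defines a set satisfying a lower bound on description length that is twice as large. The construction combines diagonalisation in the style of Kannan [13] with the idea of a slice function from monotone circuit complexity.

### Hard sets

Encode descriptions as nonempty binary strings, and identify $\{0,1\}^k$ with $\{0,\dots,2^k-1\}$. Let $k\ge2$ and $0\le j\le k-2$. For a string $z=z_0z_1\cdots$ of length $2^j$, extended by zeros, put
$$W(z)=\{2i+z_i:0\le i<2^{k-1}\}\cup\{2^k-1\}.$$
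These are $2^{2^j}$ distinct sets, each of size $2^{k-1}+1$. Let $W_{k,j}=W(z)$ for the first $z$ such that $W(z)$ has no description of length less than $2^j$. Such a $z$ exists by counting.

Fix an EXPSPACE-complete language $Z$ that is decidable in space $2^{O(k)}$ on inputs of length $k$. Put $W_{k,k-1}=Z\cap\{0,1\}^k$.

For all $0\le j\le k-1$, membership in $W_{k,j}$ is decidable in space polynomial in $k$ and $2^j$. For $j\le k-2$ this is done by exhaustive search. The set $W_{k,0}=W(0)$ is defined by a short propositional formula.

### The structure

Consider tuples $(Y,\mathcal A,P,Q,R)$ in which $Y\subseteq X$ is finite and nonempty, $\mathcal A\subseteq\mathcal P(Y)$, $P,Q\subseteq\mathcal A$, and $R\subseteq\mathcal A^2$. The *pattern set* of a sequence $A_1,\dots,A_k\in\mathcal A$ is the subset of $\{0,1\}^k$ formed by the membership vectors of the points of $Y$.

A *code* is a sequence of $k\ge2$ distinct members of $\mathcal A$ on which $R$ consists exactly of the cycle $A_1\to A_2\to\dots\to A_k\to A_1$ and a loop at $A_1$. Its *word* $w\in\{0,1\}^k$ records which $A_i$ lie in $P$. Its *level* $j$ is the number of $A_i$ that lie in $Q$.

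Let $TX$ consist of the tuples satisfying two conditions.

1. Every sequence of $k\ge1$ distinct members of $\mathcal A$ has more than $2^{k-1}$ patterns.
2. If a code of length $k$, word $w$ and level $j$ has exactly $2^{k-1}+1$ patterns, then $j\le k-2$, its pattern set is $W_{k,j}$, and $w\in W_{k,j+1}$.

For $\pi:X\to X'$, define $T\pi$ by replacing $Y$ with $\pi[Y]$ and pulling $\mathcal A,P,Q,R$ back along the injection
$$\mathcal P(\pi[Y])\to\mathcal P(Y),\qquad A'\mapsto Y\cap\pi^{-1}A'.$$
The result is a copy of an induced substructure of $(\mathcal A,P,Q,R)$ with the same pattern sets. So both conditions persist, and $T$ is a functor. Put $S=T\times\mathrm{Id}$.

The operators are $\Box,P,Q,R$. The statement $\Box A$ means $Y\subseteq A$. The other three apply their relation to the intersections of their arguments with $Y$. These definitions satisfy (1).

If $|X|=n$ and $|\mathcal A|=k$, condition 1 gives $2^k<2n$. The pair $(Y,\mathcal A)$ is specified by a map from $X$ to a set of size $2^k+1$. Hence
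$$g(n)\le(2n)^n\,2^{O(\log^2n)},$$
and $\gamma\le1$.

### Rank one is in PSPACE

Let $\varphi$ have rank one, and let $\alpha_1,\dots,\alpha_m$ be the arguments of its modal operators. By Lemma 1, it suffices to consider elements of $TX$, where $X$ is the set of all valuations of the atoms of $\varphi$.

Given such an element, delete from $\mathcal A$ every set not of the form $[\![\alpha_i]\!]\cap Y$. Let $Y^*\supseteq Y$ be defined by the conjunction of all formulas $\alpha_i$ and $\alpha_i\leftrightarrow\alpha_{i'}$ that hold throughout $Y$. The map
$$[\![\alpha_i]\!]\cap Y\mapsto[\![\alpha_i]\!]\cap Y^*$$
is well defined and injective. Transport $\mathcal A,P,Q,R$ along it.

The modal subformulas of $\varphi$ keep their truth values. Pattern sets can only grow, so condition 1 persists. Condition 2 persists because a pattern set that still has the minimum size has not changed.

It therefore suffices to enumerate candidates of polynomial size. Each consists of a propositional formula defining $Y$, a list of indices defining $\mathcal A$, and the three relations. The truth values, condition 1 and the premise of condition 2 can all be checked in polynomial space by enumeration and counting.

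For the conclusion of condition 2, reject if $j>k-2$. Otherwise note that the pattern set has an explicit description, of length $s$ polynomial in $|\varphi|$. If $s<2^j$, the pattern set cannot be $W_{k,j}$, and we reject. If $s\ge2^j$, membership in $W_{k,j}$ and $W_{k,j+1}$ is decidable in polynomial space, and we check the conclusion directly. Thus $\mathrm{Sat}_1\in$ PSPACE.

### The full logic is EXPSPACE-hard

Fix $k\ge2$ and atoms $p_1,\dots,p_k$. Let $\beta_0$ be a short propositional formula defining $W_{k,0}$. Let $\delta$ be the conjunction of the $k^2$ literals $\pm R(p_i,p_{i'})$ that specify the graph of a code. For $0\le j\le k-2$ put
$$\beta_{j+1}=\Box\beta_j\wedge\delta\wedge\bigwedge_i\bigl(P(p_i)\leftrightarrow p_i\bigr)\wedge\bigwedge_{i\le j}Q(p_i)\wedge\bigwedge_{i>j}\neg Q(p_i).$$

We claim that the values of $(p_1,\dots,p_k)$ at states satisfying $\beta_j$, over all models, form exactly $W_{k,j}$. This holds for $j=0$. Assume it for $j$.

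Suppose a state with values $w$ satisfies $\beta_{j+1}$. The sets $A_i=[\![p_i]\!]\cap Y$ lie in $\mathcal A$. They are distinct because $\delta$ gives them distinct out-neighbourhoods. So they form a code with word $w$ and level $j$. By $\Box\beta_j$, its pattern set is contained in $W_{k,j}$. Condition 1 forces equality, and condition 2 gives $w\in W_{k,j+1}$.

Conversely, let $w\in W_{k,j+1}$. In a disjoint union of models, choose a set $Y$ consisting of one $\beta_j$-state for each element of $W_{k,j}$. The sets $A_i=[\![p_i]\!]\cap Y$ are distinct, since there are more than $2^{k-1}$ patterns. Let $\mathcal A$ consist of these sets, and make them a code with word $w$ and level $j$.

Condition 1 holds because a projection of a set of density greater than $1/2$ again has density greater than $1/2$. Condition 2 holds because there is no other code. A fresh state with this transition and values $w$ satisfies $\beta_{j+1}$. This proves the claim.

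Hence a word $w$ of length $k$ lies in $Z$ exactly when $\beta_{k-1}\wedge\bigwedge_i(p_i\leftrightarrow w_i)$ is satisfiable. This formula is computable in polynomial time. With Lemma 3, Sat is EXPSPACE-complete. In particular Sat ∉ PSPACE, so Theorem B forces $\gamma=1$. ∎

**Remark 9 (conditional).** Assume that some Boolean function computable in time $2^{O(k)}$ needs nondeterministic circuits of size $2^{\Omega(k)}$, a standard derandomisation hypothesis. Then Theorem A applies to a structure without polynomial carriers.

Let $G_k\subseteq\{0,1\}^{k+1}$ be the graph of the function on inputs of length $k$. Use tuples $(Y,(R_k)_k)$ with $R_k\subseteq\mathcal P(Y)^{k+1}$, and interpret the operators $R_k$ as above. Require that the pattern set of each tuple in $R_k$ contains either $G_k$ or two words that differ only in the last bit. A witness for $R_k(p_1,\dots,p_{k+1})$ over $U=G_k$ needs all $2^k$ types, so polynomial carriers fail.

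Nevertheless $\mathrm{Sat}_1\in$ NP. Guess the formula defining $Y^*$, and points of $Y^*$ that certify nonemptiness and the required inequalities between arguments. Certify each pattern condition by two points if possible. Otherwise the pattern set must equal $G_k$. In that case the input has length $2^{\Omega(k)}$, so a list of $2^k$ points is a certificate of polynomial size.

## 7. Proof of Theorem D

A neighbourhood model assigns to each state $x$ a family $\mathcal N(x)$ of sets of states, and $x\models\Box\psi$ means $[\![\psi]\!]\in\mathcal N(x)$. The logic **EC** is the logic of models in which each $\mathcal N(x)$ is closed under binary intersections. For **ECNT** one also requires that $X\in\mathcal N(x)$ and that every member of $\mathcal N(x)$ contains $x$.

Elgesem's models [1, Section 4] have maps $f_x:\mathcal P(X)\to\mathcal P(X)$ with
$$f_x(X)=\emptyset,\qquad f_x(A)\cap f_x(A')\subseteq f_x(A\cap A'),\qquad f_x(A)\subseteq A.$$
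We write $\Box$ for his operator "brings about". Thus $x\models\Box\psi$ means $x\in f_x([\![\psi]\!])$. The families $\{A:x\in f_x(A)\}$ are closed under binary intersections.

We adapt Ladner's tree encoding [14]. Let $\mathsf Q_1p_1\cdots\mathsf Q_np_n\,\theta$ be a quantified Boolean formula. A binary string of length $i$ is *winning* if the remaining formula is true when $p_1,\dots,p_i$ receive those values. Write $p^1=p$ and $p^0=\neg p$. Take fresh atoms $c_0,\dots,c_n$, and put $F_{i,b}=c_{i-1}\vee p_i^b$.

Define $\varphi_n=\theta$ and
$$\begin{aligned}\varphi_{i-1}={}&\Box\bigl(c_i\to(\neg c_{i-1}\wedge\varphi_i)\bigr)\wedge\bigwedge_{j<i,\ b\in\{0,1\}}\bigl(p_j^b\to\Box(c_i\to p_j^b)\bigr)\\&\wedge\Box F_{i,0}\wedge\Box F_{i,1}\wedge\bigl(\neg\Box(F_{i,0}\wedge\neg c_i)\ \circ_i\ \neg\Box(F_{i,1}\wedge\neg c_i)\bigr),\end{aligned}$$
where $\circ_i$ is $\wedge$ if $\mathsf Q_i=\forall$, and $\vee$ otherwise. The formula $\varphi_0$ has polynomial length.

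### Satisfiability implies truth

Consider a model whose neighbourhoods are closed under intersections. We show by downward induction that, at any state satisfying $\varphi_i$, the values of $p_1,\dots,p_i$ form a winning string. This is clear for $i=n$.

Let $x\models\varphi_{i-1}$, with values $w$ for $p_1,\dots,p_{i-1}$. Suppose $x\models\neg\Box(F_{i,b}\wedge\neg c_i)$. Put
$$\psi=\neg c_{i-1}\wedge\varphi_i\wedge\bigwedge_{j<i}p_j^{w_j}.$$
Closure under intersections gives $x\models\Box(F_{i,b}\wedge(c_i\to\psi))$. The two boxed formulas must have different truth sets, so some state satisfies $F_{i,b}\wedge c_i\wedge\psi$.

That state satisfies $\varphi_i$ and has values $wb$. So $wb$ is winning. By the choice of $\circ_i$, the string $w$ is winning.

### Truth implies satisfiability

Let $X$ consist of all binary strings of length at most $n$ and three further states $d_0,d_1,e$.

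- A string $w$ satisfies $c_{|w|}$ and no other $c_i$. It satisfies $p_j$ exactly when $j\le|w|$ and $w_j=1$.
- The state $d_b$ satisfies no $c_i$, and gives every $p_j$ the value $b$.
- The state $e$ satisfies all atoms.

For $w$ of length $i-1<n$, let $\mathcal N(w)$ consist of the intersections of nonempty families of the following *generators*:

- the set $G_i$ of all states other than $e$ and the losing strings of length $i$;
- the sets $[\![c_i\to p_j^{w_j}]\!]$, for $j<i$;
- the sets $[\![F_{i,0}]\!]$ and $[\![F_{i,1}]\!]$.

All other states have no neighbourhoods.

We show by downward induction that a string of length $i$ satisfies $\varphi_i$ exactly when it is winning. One direction was proved above, and the case $i=n$ is clear. Assume the claim for $i$. Then $G_i$ is the truth set of $c_i\to(\neg c_{i-1}\wedge\varphi_i)$. So every conjunct of $\varphi_{i-1}$ except possibly the last holds at each $w$ of length $i-1$.

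Suppose $wb$ is winning. The truth set of $F_{i,b}\wedge\neg c_i$ contains $d_b$ and does not contain $wb$. An intersection that uses the generator $[\![F_{i,1-b}]\!]$ omits $d_b$. Every other intersection contains $wb$. Hence $w\models\neg\Box(F_{i,b}\wedge\neg c_i)$. It follows that every winning $w$ satisfies $\varphi_{i-1}$, which completes the induction.

Every member of $\mathcal N(w)$ contains $w$ and differs from $X$. We therefore obtain an Elgesem model with the same truth values by setting $f_x(A)=A$ for $A\in\mathcal N(x)$, and $f_x(A)=\emptyset$ otherwise.

Moreover, no modal argument in $\varphi_0$ has truth set $X$. So adding $X$ to every $\mathcal N(x)$ gives an **ECNT** model without changing the truth of any subformula of $\varphi_0$.

In each logic of Theorem D, $\varphi_0$ is therefore satisfiable exactly when the quantified Boolean formula is true. ∎

## References

1. L. Schröder, D. Pattinson. Shallow models for non-iterative modal logics. arXiv:0802.0116; short version in *KI 2008*, LNAI 5243, 324–331. Numbering refers to the arXiv version.
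2. D. Lewis. Intensional logics without iterative axioms. *J. Philos. Logic* 3 (1974), 457–466.
3. J. Forster, L. Schröder. Non-iterative modal logics are coalgebraic. *AiML 2020*; arXiv:2006.05396.
4. J. Halpern. The effect of bounding the number of primitive propositions and the depth of nesting on the complexity of modal logic. *Artif. Intell.* 75 (1995), 361–372.
5. L. Schröder, D. Pattinson. PSPACE bounds for rank-1 modal logics. *ACM Trans. Comput. Log.* 10(2) (2009).
6. R. Myers, D. Pattinson, L. Schröder. Coalgebraic hybrid logic. *FoSSaCS 2009*.
7. C. Kupke, D. Pattinson, L. Schröder. Coalgebraic reasoning with global assumptions in arithmetic modal logics. *ACM Trans. Comput. Log.* 23 (2022); arXiv:2009.00971.
8. M. Vardi. On the complexity of epistemic reasoning. *LICS 1989*.
9. J. Balogh, B. Bollobás, D. Weinreich. The speed of hereditary properties of graphs. *J. Combin. Theory Ser. B* 79 (2000), 131–156.
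10. M. Laskowski, C. Terry. Jumps in speeds of hereditary properties in finite relational languages. arXiv:1803.10575.
11. J. Kempe, L. Pyber, A. Shalev. Permutation groups, minimal degrees and quantum computing. *Groups Geom. Dyn.* 1 (2007), 553–584; arXiv:quant-ph/0607204.
12. F. Eisenbrand, G. Shmonin. Carathéodory bounds for integer cones. *Oper. Res. Lett.* 34 (2006), 564–568.
13. R. Kannan. Circuit-size lower bounds and non-reducibility to sparse sets. *Inform. Control* 55 (1982), 40–56.
14. R. Ladner. The computational complexity of provability in systems of modal propositional logic. *SIAM J. Comput.* 6 (1977), 467–480.
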